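\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Uniqueness of left inverses with and without convexity]
{Uniqueness of left inverses in convex, Lempert and $\CC$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a complex geodesic of an
arbitrary bounded convex domain in $\CC^n$, $n\ge2$, to have a unique left
inverse, and we show that this never happens if the boundary is real
analytic. We also answer a question of Kosi\'nski and Zwonek by removing
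convexity from their uniqueness theorem. The theorem holds unchanged in all
bounded $\CC$-convex domains. With an invariant form of its hypothesis and a
stronger conclusion it holds in all Lempert domains.
\end{abstract}

\maketitle

\section{Motivation: what makes a left inverse unique}

Let $D$ be a domain in $\CC^n$, $n\ge2$. A holomorphic disc $f:\DD\to D$ is
a {\it complex geodesic} if $F\circ f=\id_\DD$ for some holomorphic
$F:D\to\DD$, called a {\it left inverse} of $f$. For
$\sigma\in\DD\setminus\{0\}$ the left inverses are exactly the solutions of
the extremal Nevanlinna-Pick problem $f(0)\mapsto0$,
$f(\sigma)\mapsto\sigma$. Kosi\'nski and Zwonek proved two general theorems
on the number of these solutions \cite[Theorems 3.1 and 4.1]{KZ}.
\begin{itemize}
\item[(A)] In a smooth strongly linearly convex domain every geodesic has
more than one left inverse.
\item[(B)] If geodesics $f^1,\ldots,f^n$ of a convex domain agree at $0$ and
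at $\sigma$, and their values at some point are affinely independent, then
their left inverse is unique.
\end{itemize}
The two theorems leave many convex domains undecided. Moreover, it is asked
in \cite[Remark 4.3]{KZ} whether convexity is needed in (B). We deal with
both problems.

Consider first the geodesic $\la\mapsto(\la,0)$ and its left inverse
$F(x)=x_1$. In the ball of $\CC^2$ we have $1-|F|>|x_2|^2/2$, which leaves
room for the perturbation $x_1+x_2^2/2$. In the bidisc there is no such
room. It turns out that the room can always be measured by plurisubharmonic
functions: {\it in a bounded convex domain a geodesic has more than one left
inverse if and only if $\log(1-|F|)$ has a plurisubharmonic minorant for
some left inverse $F$} (Theorem~\ref{thm:criterion}). This is a counterpart
of the de Leeuw-Rudin description of the extreme points of the unit ball of
$H^\infty(\DD)$ \cite{LR}. We also show that for convex domains the
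smoothness and curvature assumptions of (A) may be replaced by the
convergence of one logarithmic integral. This covers, for instance, all
bounded convex domains with real analytic boundary
(Theorem~\ref{thm:szego}). On the other hand, (A) fails in a smooth domain
that is both strictly convex and strongly pseudoconvex
(Remark~\ref{rem:spsc}).

As to (B), some assumption on the domain is necessary. Put
$a(\la):=\la(\la-\sigma)$. In the bounded hyperconvex domain
\begin{equation}\label{eq:thin}
\{x\in\CC^2:|x_1|+|x_2(x_2-a(x_1))|<1\}
\end{equation}
the geodesics $(\la,0)$ and $(\la,a(\la))$ agree at $0$ and $\sigma$, yet
both $x_1$ and $x_1+x_2(x_2-a(x_1))$ are their left inverses. There are two
natural substitutes for convexity, namely $\CC$-convexity and the validity
of the Lempert theorem, and we settle the question for both. {\it Statement
{\rm (B)} is true in every bounded $\CC$-convex domain}
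(Theorem~\ref{thm:cconvex}). In Lempert domains it is true for $n=2$ and
false for $n\ge3$, because affine independence depends on the coordinates.
What is true {\it in every Lempert domain is that the left inverse is unique
as soon as finitely many geodesics agreeing at $0$ and $\sigma$ lie in no
germ of a smooth complex hypersurface at their common centre}
(Theorem~\ref{thm:lempert}). For bounded convex domains this contains (B).

\section{Notation, tools and earlier results}

We write $p$ for the Poincar\'e distance, $p(0,\la)=\tanh^{-1}|\la|$, and
$c_D$ for the Carath\'eodory pseudodistance. Euclidean balls are denoted by
$B(x,r)$. Minorants are always assumed not to be identically $-\infty$.
Given a geodesic $f$ we put
\begin{gather*}
w:=f(0),\qquad v:=f'(0),\\
\mathcal S:=\{\Phi\in\mathcal O(D,\DD):\Phi(w)=0\},\qquad
\gamma(u):=\sup_{\Phi\in\mathcal S}|\Phi'(w)u|.
\end{gather*}
Thus $\gamma$ is the Carath\'eodory metric at $w$, and $\gamma(v)=1$. The
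set $\{\gamma<1\}$ is the {\it indicatrix}. By the Schwarz lemma, a left
inverse $F$ of $f$ is also a left inverse of any disc $g:\DD\to D$ with
$g(0)=w$ such that $F'(w)g'(0)=1$ or $g(\sigma)=f(\sigma)$ for some
$\sigma\ne0$.

A {\it Lempert domain} is a taut domain on which $c_D$ equals the Lempert
function. In such a domain any two points lie on a geodesic, $\gamma$ is a
norm, and for each $u$ with $\gamma(u)=1$ there is a geodesic $g$ with
$g(0)=w$, $g'(0)=u$. Bounded convex domains, strongly linearly convex
domains, the symmetrized bidisc and the tetrablock are Lempert domains (see
\cite{Lem}, \cite{JP}, \cite{CZ}).

A domain is {\it $\CC$-convex} if its non-empty intersections with complex
lines are connected and simply connected. The complement of a $\CC$-convex
domain $D$ is a union of complex hyperplanes, and $D$ contains the
polynomial hull $\widehat K$ of every compact $K\subset D$ (see
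\cite[Sections 2.1 and 2.3]{APS}).

We use two inequalities from one variable. If $q$ is holomorphic on $\DD$
and $\operatorname{Re}q\ge0$, then the Herglotz formula gives the Harnack
inequality
\begin{equation}\label{eq:harnack}
|q(\la)|\le e^{2p(\la,\mu)}|q(\mu)|,\quad\la,\mu\in\DD.
\end{equation}
In particular, a holomorphic function $q$ with $\operatorname{Re}q\ge0$ on
$B(x,2r)$ satisfies $|q|\le3|q(x)|$ on $B(x,r)$. If $\sum a_k\la^k$ is
bounded by one on $\DD$, then $|a_k|\le1-|a_0|^2$ for $k\ge1$ (the Wiener
inequality). We shall also need the following three theorems.

\begin{theorem}\label{thm:hormander}{\rm (see \cite[Section 4.4]{Hor})}
If $\varphi\not\equiv-\infty$ is plurisubharmonic on a bounded pseudoconvex
domain $D$, then $\int_D|H|^2e^{-\varphi}<\infty$ for some holomorphic
$H\not\equiv0$.
\end{theorem}

\begin{theorem}\label{thm:poletsky}{\rm (see \cite{Pol})}
Let $\varphi$ be upper semicontinuous on a domain $D$. Then
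$$x\mapsto\inf\Big\{\frac1{2\pi}\int_0^{2\pi}\varphi(g(e^{it}))\,dt:
g\in\mathcal O(\overline\DD,D),\ g(0)=x\Big\}$$
is the largest plurisubharmonic minorant of $\varphi$ if there is one, and
is identically $-\infty$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:slodkowski}{\rm (see \cite{Slo})}
Let $X\subset\partial\DD\times\CC$ be a compact set whose fibre over each
point of $\partial\DD$ is a continuum with connected complement. Then
$\widehat X\cap(\DD\times\CC)$ is a union of graphs of bounded holomorphic
functions on $\DD$.
\end{theorem}

After \cite{KZ}, left inverses in the symmetrized bidisc were studied in
\cite{ALY1}, \cite{ALY2}, \cite{Gup}, and left inverses with affine fibres
in \cite{Zwo}. The results closest to Section~\ref{sec:lempert} concern two
geodesics with the same centre and a common left inverse. Chavan and Zwonek
\cite{CZ} showed that the segment joining their derivatives at $0$ lies in
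the boundary of the indicatrix. When the derivatives are equal, Nikolov and
Zwonek \cite{NZ} found a boundary segment in the direction of the leading
term of the difference of the geodesics. Although it is not stated there,
the uniqueness assertion of Theorem~\ref{thm:lempert} for $n=2$ can be
deduced from these two facts. Our argument is different. It yields complex
discs rather than segments, and it yields them in all directions of a
Zariski tangent space, which may be larger than the span of the leading
terms.

Section~\ref{sec:convex} contains the criterion for convex domains and the
extension of (A). In Section~\ref{sec:lempert} we prove the invariant form
of (B) and characterize a stable version of uniqueness in Lempert domains.
Section~\ref{sec:cconvex} is devoted to $\CC$-convex domains.

\section{Non-uniqueness of left inverses in convex domains}
\label{sec:convex}

In this section $D$ is a bounded convex domain in $\CC^n$, $n\ge2$, and
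$\delta$ denotes the distance to $\CC^n\setminus D$. Recall that $\delta$ is
concave on $\overline D$.

\begin{theorem}\label{thm:criterion}
For a complex geodesic $f$ in $D$ the following are equivalent:
\begin{enumerate}
\item $f$ has more than one left inverse;
\item $f$ has a left inverse $F$ such that $\log(1-|F|)$ has a
plurisubharmonic minorant on $D$;
\item there are a left inverse $F$ of $f$ and a point $x\in D$ such that
$$\inf\Big\{\int_0^{2\pi}\log\big(1-|F(g(e^{it}))|\big)\,dt:
g\in\mathcal O(\overline\DD,D),\ g(0)=x\Big\}>-\infty.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Theorem~\ref{thm:poletsky}. If
$F_1\ne F_2$ are left inverses, then so is $F:=(F_1+F_2)/2$. The
parallelogram law gives $|F_1-F_2|^2/8\le1-|F|$, so (1) implies (2).

Assume (2) and let $\varphi$ be the minorant. Theorem~\ref{thm:hormander},
applied to $(2n+2)\varphi$, gives a holomorphic $H\not\equiv0$ with
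$\int_D|H|^2(1-|F|)^{-2n-2}<\infty$. Fix $x\in D$ and a unimodular $\eta$
with $\eta F(x)\ge0$. The Harnack inequality for $1-\eta F$ shows that
$1-|F|\le3(1-|F(x)|)$ on $B(x,\delta(x)/2)$. By the mean value inequality on
this ball,
\begin{equation}\label{eq:pointwise}
|H(x)|\le C\,\delta(x)^{-n}(1-|F(x)|)^{n+1},\quad x\in D.
\end{equation}
The factor $\delta^{-n}$ is not controlled by $1-|F|$. To absorb it we
change both $F$ and $H$, using the following variant of Lempert's implicit
construction of left inverses \cite{Lem}.

\begin{lemma}\label{lem:fixed}
Let $\Psi$ be holomorphic on $D\times\DD$. Assume that
$\Psi(f(\la),\la)=\la$ for $\la\in\DD$ and that
$\sup_\DD|\Psi(x,\cdot)|<1$ for each $x\in D$. Then the equation
$\Psi(x,\la)=\la$ has exactly one solution $\la=G(x)$, and $G$ is a left
inverse of $f$.
\end{lemma}

The lemma, whose proof is given below, applies to
$$\Psi_0(x,\la):=F\Big(\frac{x+f(\la)}2\Big),$$
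because $(x+f(\la))/2$ stays in the compact set $\{\delta\ge\delta(x)/2\}$.
Let $G$ be the resulting left inverse and put $\Theta(x):=(x+f(G(x)))/2$.
Then $\Theta$ maps $D$ into $D$ and $F\circ\Theta=G$.

The distance from $f(\la)$ to a real supporting hyperplane of $D$ is a
positive harmonic function of $\la$. Hence
$\delta(f(\la))\ge\delta(w)(1-|\la|)/2$, and by concavity
$$\delta\circ\Theta\ge\delta(w)(1-|G|)/4.$$
Evaluating \eqref{eq:pointwise} at $\Theta(x)$ we get a constant $C_1>0$
such that
\begin{equation}\label{eq:room}
|H\circ\Theta|\le C_1(1-|G|)\quad\text{on }D.
\end{equation}
The operator $f'(0)G'(w)$ is a projection, so
$\Theta'(w)=(\id+f'(0)G'(w))/2$ is invertible. Therefore
$H\circ\Theta\not\equiv0$. By \eqref{eq:room} and the maximum principle
$H\circ\Theta\circ f\equiv0$. Thus $G$ and $G+(H\circ\Theta)/(2C_1)$ are two
different left inverses of $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
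By the Rouch\'e theorem on circles close to $\partial\DD$, the function
$\la-\Psi(x,\la)$ has exactly one zero in $\DD$, and this zero is simple. It
depends holomorphically on $x$ by the implicit function theorem. For
$x=f(\mu)$ it equals $\mu$.
\end{proof}

\begin{rem}
Condition (2) need not hold for all left inverses of a given geodesic: take
$F(x)=x_1$ and the diagonal of the bidisc. We do not know a criterion that
works in every convex domain and uses only one left inverse fixed in
advance.

For Hartogs domains the choice disappears. Let $R$ be any positive concave
function on $\DD$ and let $D=\{x\in\DD\times\CC:|x_2|<R(x_1)\}$. Then {\it
$\la\mapsto(\la,0)$ has more than one left inverse if and only if
$\log(1-|\la|)-m\log R(\la)$ has a subharmonic minorant for some integer
$m\ge1$}. Indeed, if $s$ is such a minorant, then
$s(x_1)+m\log|x_2|\le\log(1-|x_1|)$ on $D$ and Theorem~\ref{thm:criterion}
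applies. Conversely, if $x_1+a(x_1)x_2^m+O(x_2^{m+1})$ is a left inverse
with $a\not\equiv0$, then $|a(\la)|R(\la)^m\le1-|\la|^2$ by the Wiener
inequality, and we may take $s=\log|a/2|$.
\end{rem}

We now give a sufficient condition in terms of the boundary. For
$b\in\partial D$ and an integer $m\ge1$ put
$$\kappa_m(b):=\inf_{x\in D}\frac{\delta((x+b)/2)}{\|x-b\|^m}.$$
The function $\kappa_m$ is bounded and upper semicontinuous. In a strongly
convex domain $\kappa_2$ is bounded away from zero. The radial limits $f^*$
of a geodesic exist almost everywhere and lie in $\partial D$.

\begin{theorem}\label{thm:szego}
Let $f$ be a complex geodesic in $D$. If
\begin{equation}\label{eq:szego}
\int_0^{2\pi}\log\kappa_m(f^*(e^{it}))\,dt>-\infty
\end{equation}
for some $m$, then $f$ has more than one left inverse. This is the case for
every geodesic if $\partial D$ is real analytic or, more generally, if $D$
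is strictly convex and subanalytic.
\end{theorem}

\begin{proof}
Let $F$ be a left inverse of $f$ and let $y\in D$. By concavity of $\delta$,
$$c_D(w,y)\le\int_0^1\frac{\|y-w\|\,ds}{(1-s)\delta(w)+s\delta(y)}
\le C+C\log^+\frac1{\delta(y)}.$$
Since $1-|F(y)|\ge e^{-2c_D(w,y)}$, there are $\eps>0$ and an integer
$\beta\ge1$ such that $1-|F|\ge2\eps\delta^\beta$ on $D$.

Let $\Psi_0$ and $G$ be as in the previous proof. As $f(\DD)\ne D$, there is
a $j$ such that $x_j-f_j(G(x))\not\equiv0$. By \eqref{eq:szego} there is a
bounded outer function $a$ with $|a^*|=(\kappa_m\circ f^*)^\beta$ almost
everywhere. Put
$$\Psi(x,\la):=\Psi_0(x,\la)+\eps\,a(\la)(x_j-f_j(\la))^{m\beta}.$$
Fix $x\in D$. The function $\Psi(x,\cdot)$ is bounded. For almost every
$\zeta\in\partial\DD$, with $y:=(x+f^*(\zeta))/2$, the modulus of its radial
limit at $\zeta$ is at most
$$|F(y)|+\eps\delta(y)^\beta\le1-\eps\delta(y)^\beta
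\le1-\eps(\delta(x)/2)^\beta.$$
So Lemma~\ref{lem:fixed} applies to $\Psi$. The left inverse it produces is
not $G$, because $a$ has no zeros and hence
$\Psi(x,G(x))\not\equiv\Psi_0(x,G(x))=G(x)$.

If $D$ is strictly convex and subanalytic, then $\delta((x+b)/2)$ is a
continuous subanalytic function on $\overline D\times\partial D$ vanishing
only for $x=b$. By the \L ojasiewicz inequality \cite[Theorem 6.4]{BM} we
have $\inf\kappa_m>0$ for some $m$. Finally, a compact real analytic
hypersurface contains no segment, since it would then contain a whole line.
\end{proof}

\section{Uniqueness of left inverses in Lempert domains}\label{sec:lempert}

We say that a left inverse $F$ of $f$ is {\it strongly unique} if there are
a neighbourhood $U$ of $w$ and a constant $C$ such that
$$\sup_U|\Phi-F|\le C\,|1-\Phi'(w)v|,\quad\Phi\in\mathcal S.$$
The right side vanishes for every left inverse $\Phi$, so strong uniqueness
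implies uniqueness.

Let $f^1,\ldots,f^N$ be geodesics with $f^j(0)=w$. The {\it Zariski tangent
space} of their union at $w$ is the space $T$ of all $e\in\CC^n$ such that
$h'(w)e=0$ for every holomorphic germ $h$ at $w$ with $h\circ f^j\equiv0$,
$j=1,\ldots,N$. Thus $T=\CC^n$ means that no germ of a smooth complex
hypersurface at $w$ contains all these curves. For instance, the curves
$(\la,0,0)$, $(\la,\la^2,0)$, $(\la,2\la^2,\la^3)$ have $T=\CC^3$, although
their tangents and the leading terms of their differences span only a plane.

\begin{theorem}\label{thm:lempert}
Let $D\subset\CC^n$ be a Lempert domain, let $\sigma\in\DD\setminus\{0\}$,
and let $f=f^1,\ldots,f^N$ be different complex geodesics with $f^j(0)=w$
and $f^j(\sigma)=z$. Let $T$ be the Zariski tangent space of their union at
$w$. Then the analytic set $A$ on which all left inverses of $f$ coincide
satisfies
$$\dim_wA\ge\dim T.$$
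If $T=\CC^n$, then the left inverse of $f$ is unique, and even strongly
unique. In particular, this is so if $n=2$ and $N\ge2$.
\end{theorem}

\begin{proof}
Let $F$ be a left inverse of $f$, and hence of all the $f^j$. We begin with
two general observations.

First, let $g:\DD\to D$ be any disc with $g(0)=w$ and $g(\sigma)=f(\sigma)$,
and let $\Phi\in\mathcal S$. The functions $1-\Phi(f(\la))/\la$ and
$1-\Phi(g(\la))/\la$ have non-negative real parts and agree at $\sigma$.
Applying \eqref{eq:harnack} to both we get
\begin{equation}\label{eq:transfer}
\Big|1-\frac{\Phi(g(\la))}\la\Big|
\le e^{2p(\la,\sigma)+2p(0,\sigma)}\,|1-\Phi'(w)v|,\quad\la\in\DD.
\end{equation}

Second, let $E$ be a complex subspace of $\ker F'(w)$ and let $u$ satisfy
$\gamma(u)=F'(w)u=1$. Then $\gamma(u+e)=1$ for all small $e\in E$ if and
only if there is a $C$ such that
\begin{equation}\label{eq:flat}
|\Phi'(w)e|\le C\|e\|\,|1-\Phi'(w)u|,\quad\Phi\in\mathcal S,\ e\in E.
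\end{equation}
Indeed, $\gamma(u+e)\ge F'(w)(u+e)=1$ in any case. Multiplying $e$ in the
first condition, and $\Phi$ in the second, by unimodular constants, we see
that both say that $|\Phi'(w)u|+|\Phi'(w)e|\le1$ for all
$\Phi\in\mathcal S$ and all $e$ in a fixed neighbourhood of $0$ in $E$.

The space $T$ enters through the following lemma, which is proved below.

\begin{lemma}\label{lem:jets}
For every $e\in T$ there are an integer $K$ and numbers $c_{jk}$ such that
$$h'(w)e=\sum_{j=1}^N\sum_{k=0}^{K-1}c_{jk}\,(h\circ f^j)^{(k)}(0)$$
for all holomorphic germs $h$ at $w$.
\end{lemma}

Put $E:=T\cap\ker F'(w)$. Since $v\in T$, we have $T=\CC v\oplus E$. Apply
the lemma to the vectors $e$ of a basis of $E$ and to $h=\Phi-F$, where
$\Phi\in\mathcal S$. Then $h'(w)e=\Phi'(w)e$ and
$h(f^j(\la))=\Phi(f^j(\la))-\la$. By \eqref{eq:transfer} and the Cauchy
estimates we obtain \eqref{eq:flat} with $u=v$.

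Consequently, for every small $e\in E$ we have $\gamma(v+e)=1$, and there is
a geodesic $g_e$ with $g_e(0)=w$, $g_e'(0)=v+e$. If $G$ is any left inverse
of $f$, then \eqref{eq:flat} gives $G'(w)e=0$, so $G\circ g_e=\id_\DD$.
Hence $g_e(\DD)\subset A$. The tangent cone of $A$ at $w$ therefore contains
a non-empty open subset of $T$. As the dimension of this cone is $\dim_wA$
(see \cite[\S8]{Chi}), we get $\dim_wA\ge\dim T$.

If $T=\CC^n$, then $A=D$ and the left inverse is unique. Moreover, in this
case $E=\ker F'(w)$, so by homogeneity $\gamma(u)=|F'(w)u|$ for $u$ near
$v$. Strong uniqueness now follows from Theorem~\ref{thm:strong} below.
Finally, two different germs of curves in $\CC^2$ do not lie in one smooth
curve, so $T=\CC^2$ if $n=2$ and $N\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jets}]
Choose a linear form $L$ such that the functions $L\circ f^j$ are pairwise
different, and put
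$$P_j(x):=\prod_{i\ne j}L\big(x-f^i(F(x))\big).$$
Then $P_j\circ f^i\equiv0$ for $i\ne j$, while $P_j\circ f^j$ has a finite
order of vanishing $k_j$ at $0$. Put $K:=2+\max k_j$.

Suppose that $h\circ f^j=O(\la^K)$ for all $j$. Then
$h\circ f^j=\la^2b_j\cdot(P_j\circ f^j)$ with holomorphic germs $b_j$. The
germ $h-F^2\sum_j(b_j\circ F)P_j$ vanishes on all the curves and has the
same derivative at $w$ as $h$. So $h'(w)e=0$. Thus the functional
$h\mapsto h'(w)e$ vanishes on the common kernel of the finitely many
functionals $h\mapsto(h\circ f^j)^{(k)}(0)$, $k<K$, and is therefore their
linear combination.
\end{proof}

\begin{rem}
Let us check that Theorem~\ref{thm:lempert} contains (B) for bounded convex
domains. Given $f^1,\ldots,f^n$ as in (B), put $s_j:=f^j-f^n$ and
$g_t:=f^n+\sum_{j<n}t_js_j$. For $t$ in the standard simplex these are
geodesics agreeing at $0$ and $\sigma$. Differentiating
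$F\circ g_t=\id_\DD$ we get $F'(f^n)s_j=0$ and $F'(f^n)(f^n)'=1$. So the
matrix $M:=((f^n)',s_1,\ldots,s_{n-1})$ has $\det M\not\equiv0$.

Take $K>\operatorname{ord}_0\det M$ and a finite subset $Z$ of the simplex
on which no non-zero polynomial of degree at most $K$ vanishes identically.
Let $h\circ g_t\equiv0$ for $t\in Z$. The coefficient of $\la^k$ in
$h\circ g_t$ is a polynomial in $t$ of degree at most $k$, so
$h\circ g_t=O(\la^{K+1})$ for all $t$. Differentiation at $t=0$ gives
$h'(f^n)M=O(\la^K)$, whence $h'(w)=0$. Thus $T=\CC^n$ for the family
$\{g_t:t\in Z\}$.
\end{rem}

\begin{rem}
By example \eqref{eq:thin}, the Lempert property cannot be weakened to
tautness. Nor can the condition $T=\CC^n$ be replaced by affine independence
when $n\ge3$. Take different numbers $c_1,\ldots,c_n\in(0,1/2)$ and the
geodesics
$$f^j(\la):=(\la,\la,c_j\la(\la-\sigma),0,\ldots,0)$$
of $\DD^n$. Both $x_1$ and $x_2$ are their left inverses. The automorphism
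$$\Xi(x):=(x_1,\,x_2+x_3^2,\,x_3,\,x_4+x_3^3,\,\ldots,\,x_n+x_3^{n-1})$$
of $\CC^n$ maps $\DD^n$ onto a bounded Lempert domain. By the Vandermonde
formula the points $\Xi(f^j(\la))$ are affinely independent for
$\la\ne0,\sigma$. So (B) fails in $\Xi(\DD^n)$.
\end{rem}

Strong uniqueness can be read off from the indicatrix.

\begin{theorem}\label{thm:strong}
Let $F$ be a left inverse of a complex geodesic $f$ in a Lempert domain $D$.
The following are equivalent:
\begin{enumerate}
\item $F$ is strongly unique;
\item $\gamma(u)=|F'(w)u|$ for all $u$ in a neighbourhood of $v$;
\item $c_D(w,x)=p(0,F(x))$ for all $x$ in a neighbourhood of
$f(\DD\setminus\{0\})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the two observations from the proof of Theorem~\ref{thm:lempert},
with $E=\ker F'(w)$. By the second one, (2) is equivalent to \eqref{eq:flat}
for $u=v$. This follows from (1) by the Cauchy estimates.

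Assume (2), and suppose that the equality in (3) fails at points
$x_k\to f(\sigma)$, where $\sigma\ne0$. Take geodesics $g_k$ with
$g_k(0)=w$, $g_k(\sigma_k)=x_k$ and $\sigma_k/\sigma>0$. Then
$\sigma_k\to\sigma$ by the continuity of $c_D$. By tautness we may assume
that $g_k\to g$, where $g(0)=w$ and $g(\sigma)=f(\sigma)$. Exchanging the
roles of $f$ and $g$ in \eqref{eq:transfer} and putting $\la=0$, we get
$|1-\Phi'(w)v|\le C|1-\Phi'(w)g'(0)|$ for $\Phi\in\mathcal S$. So
\eqref{eq:flat} holds also for $u=g'(0)$, and $\gamma=|F'(w)\,\cdot\,|$ near
$g'(0)$. Hence $|(F\circ g_k)'(0)|=1$ for large $k$. Then $F\circ g_k$ is a
rotation and $p(0,F(x_k))=p(0,\sigma_k)=c_D(w,x_k)$, a contradiction.

Assume (3). Choose $r>0$ such that $B(f(\la),2r)\subset D$ for
$|\la|\le1/2$, and such that for $|\la|=1/2$ these balls lie in the
neighbourhood from (3) and contain no zero of $F$. Let $\Phi\in\mathcal S$.
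On the latter balls $|\Phi|\le|F|$, so $q:=1-\Phi/F$ has non-negative real
part there. By \eqref{eq:harnack}, $|q(f(\la))|\le3|1-\Phi'(w)v|$ for
$|\la|=1/2$. Therefore
$$|(\Phi-F)(f(\la)+u)|\le9\,|1-\Phi'(w)v|,\quad|\la|=1/2,\ \|u\|<r.$$
By the maximum principle the same holds for $\la=0$, which is (1).
\end{proof}

The indicatrix may force uniqueness even when its boundary contains no
segment.

\begin{prop}\label{prop:indicatrix}
Let $F$ be a left inverse of a complex geodesic $f$ in a Lempert domain $D$,
and put $\ell:=F'(w)$. If $f$ has another left inverse, then there is a
homogeneous polynomial $P\not\equiv0$ such that $P(v)=0$ and $|\ell+P|\le1$
on the indicatrix. The converse holds if $D$ is bounded, convex and balanced
and $f(\la)=\la v$.
\end{prop}

\begin{proof}
Let $G\ne F$ be a left inverse. Let $Q$ be the lowest non-zero homogeneous
term of $G-F$ at $w$ and let $m$ be its degree. Clearly $Q(v)=0$. If $m=1$,
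take $P=Q$. Let $m\ge2$, so that $G'(w)=\ell$. For $u$ with $\gamma(u)=1$
choose a geodesic $g$ with $g(0)=w$, $g'(0)=u$. The coefficient of $\la^m$
in $(G-F)\circ g$ is $Q(u)$. The Wiener inequality for $F(g(\la))/\la$ and
$G(g(\la))/\la$ gives $|Q(u)|\le4(1-|\ell(u)|)$, so we may take $P=Q/4$. In
the balanced case $D$ is its own indicatrix, and $\ell$ and $\ell+P$ are two
left inverses.
\end{proof}

\begin{rem}\label{rem:spsc}
Let $W\subset\RR^2$ be a smoothly bounded convex domain, symmetric in both
axes and in the diagonal. Choose it so that $\partial W$ passes through the
four points $(\pm1/2,\pm1/2)$ and its curvature vanishes to infinite order
there and is positive elsewhere. Then $D:=\{x\in\CC^2:(|x_1|,|x_2|)\in W\}$
is smooth and strictly convex. It is also strongly pseudoconvex. On the axes
this follows from the positive curvature, and at every other boundary point
$D$ is touched from outside by a hypersurface $a_1|x_1|+a_2|x_2|=1$ with
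$a_1,a_2>0$.

Let $v=(1/2,1/2)$ and $\ell(x)=x_1+x_2$, and suppose that $P$ is as in
Proposition~\ref{prop:indicatrix}. Smoothness at $v$ excludes $\deg P=1$. If
$\deg P\ge2$, rotating $x$ gives $|P|\le1-|\ell|$ on $\overline D$. So $P$
vanishes to infinite order at $v$ along the curve $\partial W$. Then the
polynomial $P(1,\cdot)$ has a zero of infinite order at $1$, which is
impossible. Thus $\la\mapsto\la v$ has only one left inverse. In particular,
the link between finite type and non-uniqueness, proved in
\cite[Proposition 4.4]{KZ} for the axes of Reinhardt domains, does not
extend to other geodesics.
\end{rem}

\section{Uniqueness of left inverses in $\CC$-convex domains}
\label{sec:cconvex}

In $\CC$-convex domains the affine hypothesis of (B) is sufficient in every
dimension. The proof uses neither the Lempert theorem nor any regularity of
the boundary.

\begin{theorem}\label{thm:cconvex}
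Let $D\subset\CC^n$, $n\ge2$, be a bounded $\CC$-convex domain and let
$\sigma\in\DD\setminus\{0\}$. Let $f^1,\ldots,f^n$ be complex geodesics with
$f^j(0)=w$ and $f^j(\sigma)=z$. If $f^1(\mu),\ldots,f^n(\mu)$ are affinely
independent over $\CC$ for some $\mu\in\DD$, then these geodesics have only
one left inverse.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be the set of all holomorphic $g:\DD\to D$ with $g(0)=w$
and $g(\sigma)=z$. Its elements are geodesics, and they all have the same
left inverses. The next lemma, proved at the end of the section, takes the
place of the convex combinations used in \cite{KZ}.

\begin{lemma}\label{lem:between}
For any $g,h\in\mathcal G$, $\mu\in\DD$ and $\rho\in(0,1)$ there are
$k\in\mathcal G$ and $\tau\in\CC$ such that $|\tau|=\rho$ and
$k(\mu)=g(\mu)+\tau(h(\mu)-g(\mu))$.
\end{lemma}

The points $y_j:=f^j(\mu)$ are affinely independent for all $\mu$ outside a
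discrete set. Fix such a $\mu$. Let $\Pi_j$ be the complex affine span of
$y_1,\ldots,y_j$ and put $M:=\{g(\mu):g\in\mathcal G\}\cap\Pi_n$. By the
lemma, a complex line through two points of $M$ contains uncountably many
points of $M$.

We claim that a polynomial vanishing on $M\cap\Pi_j$ vanishes on $\Pi_j$.
This is trivial for $j=1$. Assume it for $j$ and let $P$ vanish on
$M\cap\Pi_{j+1}$. Then $P$ vanishes on each line joining $y_{j+1}$ to a
point of $M\cap\Pi_j$. So for every $s\in\CC$ the polynomial
$y\mapsto P(y_{j+1}+s(y-y_{j+1}))$ vanishes on $M\cap\Pi_j$, and hence on
$\Pi_j$. The points $y_{j+1}+s(y-y_{j+1})$, where $y\in\Pi_j$ and $s\in\CC$,
are dense in $\Pi_{j+1}$. This proves the claim.

Let $F$ be any left inverse. It equals $\mu$ on $M$. The intersection of $D$
with a line is connected, so $F=\mu$ on the intersection of $D$ with each
line joining $y_1$ to another point of $M$. Hence every homogeneous term of
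the Taylor series of $F-\mu$ at $y_1$ vanishes on $M$, and by the claim on
$\Pi_n$. Thus $F=\mu$ near $y_1$ in the hyperplane $\Pi_n$.

Suppose that $G\ne F$ is another left inverse. Then $\{F=G\}$ is a
hypersurface in $D$. For each $\mu$ as above, one of its irreducible
components contains an open piece of $\Pi_n$ on which $F=\mu$, and so
$F\equiv\mu$ on that component. This gives uncountably many irreducible
components, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:between}]
Put $\Gamma(\la,t):=g(\la)+t(h(\la)-g(\la))$. For each $\la\in\DD$ the set
$\Omega_\la:=\{t\in\CC:\Gamma(\la,t)\in D\}$ is a simply connected domain,
possibly $\CC$, containing $0$ and $1$.

Fix $r$ with $\max\{|\sigma|,|\mu|\}<r<1$. By compactness there are finitely
many closed arcs $J_i$ covering the circle $\{|\la|=r\}$, and polygonal
paths $\alpha_i$ from $0$ to $1$, such that $\alpha_i\subset\Omega_\zeta$
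for $\zeta\in J_i$. For $|\zeta|=r$ let $X_\zeta$ be the polynomial hull of
the union of those $\alpha_i$ for which $\zeta\in J_i$. It is a continuum
with connected complement, and it lies in $\Omega_\zeta$ because
$\Omega_\zeta$ is simply connected. The set
$X:=\bigcup_{|\zeta|=r}\{\zeta\}\times X_\zeta$ is compact, being a finite
union of products of compact sets. Put $Y:=\widehat X$. Since $\Gamma$ is a
locally uniform limit of polynomial mappings on $\DD\times\CC$,
\begin{equation}\label{eq:hull}
\Gamma(Y)\subset\widehat{\Gamma(X)}\subset D.
\end{equation}

The fibre $Y_\mu:=\{t:(\mu,t)\in Y\}$ contains $0$ and $1$. It is
polynomially convex, so its complement is connected. We show that it meets
the circle $\{|t|=\rho\}$. Let $\mathcal A$ be the uniform closure of the
polynomials on $X$, and let $\mathcal B$ be its quotient by the closed ideal
$(\la-\mu)\mathcal A$. The characters of $\mathcal A$ are the evaluations at
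points of $Y$, so the spectrum of $t$ in $\mathcal B$ is $Y_\mu$. For a
polynomial $Q(\la,t)$ put
$$\Lambda(Q):=\int_0^1Q(\mu,t)\,dt.$$
The polynomial $\la\mapsto\int_0^1Q(\la,t)\,dt$ may be computed on $J_i$ by
integrating along $\alpha_i$. By the maximum principle
$|\Lambda(Q)|\le C\sup_X|Q|$, where $C$ is the largest length of the paths.
Thus $\Lambda$ induces a bounded functional on $\mathcal B$. The function
$\chi(\tau):=\Lambda((\tau-t)^{-1})$ is holomorphic on $\CC\setminus Y_\mu$
and equals $\int_0^1(\tau-t)^{-1}dt$ for large $\tau$. Therefore
$$\chi'(\tau)=\frac1\tau-\frac1{\tau-1},\quad\tau\in\CC\setminus Y_\mu.$$
The integral of the right side over $\{|\tau|=\rho\}$ is $2\pi i\ne0$, so
this circle cannot lie in $\CC\setminus Y_\mu$.

By Theorem~\ref{thm:slodkowski} there is a holomorphic function $t_r$ on
$r\DD$ whose graph lies in $Y$ and such that $|t_r(\mu)|=\rho$. By
\eqref{eq:hull}, $k_r(\la):=\Gamma(\la,t_r(\la))$ maps $r\DD$ into $D$.
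Moreover, $k_r(0)=w$ and $k_r(\sigma)=z$, because $h-g$ vanishes at $0$ and
$\sigma$. Along a sequence $r\to1$ the numbers $t_r(\mu)$ converge to some
$\tau$ with $|\tau|=\rho$, and the mappings $k_r$ converge locally uniformly
to some $k:\DD\to\overline D$.

It remains to see that $k(\DD)\subset D$. For $b\in\partial D$ take a
complex affine function $L$ with $L(b)=0$ and with no zeros in $D$. The
functions $L\circ k_r$ have no zeros and $L(k(0))\ne0$. By the Hurwitz
theorem $L\circ k$ has no zeros, so $k$ omits $b$. Hence $k\in\mathcal G$,
and $k(\mu)$ has the required form.
\end{proof}

\end{document}
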